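\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Jseg}{J_{\rm seg}}
\newcommand{\sll}{{\rm s}}
\newcommand{\fa}{{\rm f}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{Segregated slow bonds do not minimize\\ the TASEP current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \sloppy

\begin{abstract}
We consider the TASEP on a ring whose bonds have one of two jump rates. Tripathy and Barma proposed in 1998 that the stationary current is smallest when all the slow bonds are adjacent. We show that this is false, for every ratio of the rates and every proportion of slow bonds. At each density outside the plateau of the segregated system, interleaving slow and fast blocks of large length $\ell$ lowers the current by an amount of order $\ell^{-2/3}$, and the effect persists in the infinite volume limit.

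This order is optimal: no arrangement with mean stretch length $\ell$ falls below the segregated current by more than a constant times $\ell^{-2/3}$.

We also construct arrangements whose current is still below the plateau value at densities inside the segregated plateau.
\end{abstract}

\section{Introduction}\label{SectIntro}
We study the totally asymmetric simple exclusion process (TASEP) on a ring, with jump rates attached to the bonds. Each site holds at most one particle, and a particle crosses the bond on its right, at the rate of that bond, whenever the next site is empty. This is a standard model for single file transport along an inhomogeneous track. If all rates are equal, the stationary measure is uniform and the current is explicit. With two different rates, no such formula is known.

Tripathy and Barma~\cite{TB98} investigated the case where a fraction $\phi$ of the bonds has rate $r<1$ and the others have rate $1$. They observed that the current, as a function of the density, has a plateau at height $r/4$. As a reference system they introduced the \emph{fully segregated model}, in which the slow bonds form one stretch. A long bottleneck transmits less than a short one, and this suggests the following.
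\begin{quote}
\emph{Segregation conjecture.} For given numbers of sites, particles and slow bonds, the fully segregated arrangement has the smallest stationary current.
\end{quote}
In this form it is stated by Krug~\cite[Section~3.2]{Kr00}, who attributes it to~\cite{TB98}, notes that it is unproven, and records the resulting bound on the width of the plateau. See also Barma's review~\cite{Ba06}.

The rigorous results that we know of concern neighboring questions. For random rates, Sepp\"al\"ainen~\cite{Se99} proved a hydrodynamic limit with a concave flux. For independent rates, the existence of the plateau was established by Bahadoran and Bodineau~\cite{BB18} for dilute disorder and by Sly~\cite{Sl16} in general. Hydrodynamic limits with discontinuous macroscopic rates were obtained in~\cite{GKS10,BGS26}. In the hydrodynamic description, all arrangements made of long stretches carry the same current, so it cannot decide the conjecture.

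In this paper we show that the conjecture is false. Outside the plateau, rings made of interleaved slow and fast blocks of large length $\ell$ carry \emph{less} current than the segregated ring. The deficit is of order $\ell^{-2/3}$ and does not vanish as the ring grows. We prove a matching bound for all arrangements, which gives a corrected version of the conjecture. Finally, the conjecture fails also on a part of the plateau.

The effect comes from the Kardar-Parisi-Zhang (KPZ) fluctuations. When a current $J$ flows through a region of rate $\nu$, the number of particles passing a given point has variance to mean ratio $\sqrt{1-4J/\nu}$. Slow and fast blocks therefore agree on the mean of the flow, but not on its noise. In last passage percolation, each block becomes a directed landscape~\cite{DOV22} multiplied by an amplitude which depends on the rate. A path which ignores the amplitudes already achieves the hydrodynamic value. A path which takes them into account gains an extra amount of order $\ell^{1/3}$ per interface.

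The main difficulty is to prove that this gain is strictly positive, because an optimal path might select the places where nothing can be gained. We show that there are no such places, since each of them would produce a forbidden cone point of planar Brownian motion. The general strategy of improving a geodesic of one environment locally in another is due to van den Berg and Kesten~\cite{BK93}, and was used for the slow bond problem by Basu, Sidoravicius and Sly~\cite{BSS14}.

\vspace{0.5em}\emph{Outline.} Section~\ref{SectModel} contains the macroscopic picture and the results. In Section~\ref{SectLPP} we bound the current in terms of passage times and analyze a single block. The gain in the limiting model is established in Section~\ref{SectLandscape}. Densities outside the plateau are treated in Section~\ref{SectLow}, and the edge of the plateau in Section~\ref{SectPlateau}.

\section{Model and Results}\label{SectModel}
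Consider $N$ particles on $\Z/L\Z$, with $0<N<L$. The bond $X$ joins the sites $X$ and $X+1$ and has rate $r_X\in\{r,1\}$, where $r\in(0,1)$ is fixed. We call $(r_X)$ the \emph{arrangement}. Let $N_\sll$ be the number of slow bonds, and $I$ the number of \emph{interfaces}, i.e., of $X$ such that $r_X\neq r_{X+1}$. The fully segregated arrangement has $I=2$. An \emph{$\ell$-block arrangement} is one in which $\ell$ divides $L$ and the rate is constant on each of the blocks $\{k\ell+1,\ldots,(k+1)\ell\}$.

The TASEP is an irreducible finite Markov chain. We denote by $\cJ$ its stationary current, the mean number of jumps across a bond per unit time. Exchanging particles with holes and reflecting the arrangement leaves $\cJ$ unchanged. We say that a sequence of rings is \emph{of type $(\phi,\rho)$} if
\begin{equation}
L\to\infty,\qquad N_\sll/L\to\phi,\qquad N/L\to\rho .
\end{equation}
Throughout the paper $\phi\in(0,1)$ is fixed.

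\subsubsection*{Macroscopic description}
A long stretch with rate $\nu$ and density $\varrho$ carries the current $\nu\varrho(1-\varrho)$. For $0<J\leq r/4$, the low densities carrying the current $J$ in slow and fast stretches are
\begin{equation}\label{eqDensities}
\varrho_\sll(J)=\tfrac12\big(1-\sqrt{1-4J/r}\big),\qquad \varrho_\fa(J)=\tfrac12\big(1-\sqrt{1-4J}\big).
\end{equation}
The mean density $\phi\varrho_\sll+(1-\phi)\varrho_\fa$ increases with $J$, and at $J=r/4$ it reaches
\begin{equation}\label{eqRhoC}
\rho_c=\tfrac12\big(1-(1-\phi)\sqrt{1-r}\big).
\end{equation}
The current $\Jseg(\rho)$ of the fully segregated model~\cite{TB98} is defined by
\begin{equation}
\begin{aligned}
\phi\varrho_\sll(\Jseg)+(1-\phi)\varrho_\fa(\Jseg)&=\rho, &&\textrm{if }0<\rho\leq\rho_c,\\
\Jseg&=r/4, &&\textrm{if }\rho_c\leq\rho\leq 1/2,
\end{aligned}
\end{equation}
and $\Jseg(1-\rho)=\Jseg(\rho)$. The interval $[\rho_c,1-\rho_c]$ is its plateau. The conjecture would imply that every arrangement carries asymptotically at least $\Jseg(\rho)$. In particular, the value $r/4$ would be reached at density $\rho_c$ at the latest, which is the bound (14) of~\cite{Kr00}.

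\subsubsection*{Dependence on the arrangement}
\noindent\emph{(1) Interleaved blocks.} Our main result concerns block arrangements in which a positive fraction of neighboring blocks have different rates.

\begin{thm}\label{ThmBlocks}
Let $0<\rho<\rho_c$ and $\delta>0$. There exist $c>0$ and $\ell_0$ such that, for every $\ell\geq\ell_0$ and every sequence of type $(\phi,\rho)$ of $\ell$-block arrangements with $I\geq\delta L/\ell$,
\begin{equation}
\limsup_{L\to\infty}\cJ\leq \Jseg(\rho)-c\,\ell^{-2/3}.
\end{equation}
\end{thm}
This covers periodic patterns of blocks. If $\delta<2\phi(1-\phi)$, it also covers almost every realization of the disordered system in which each block is slow with probability $\phi$, independently of the others.

\vspace{0.5em}
\noindent\emph{(2) General arrangements.} The inequality $\cJ\geq\Jseg$ does hold up to an error determined by the density of interfaces.

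\begin{thm}\label{ThmGeneral}
Let $0<\rho<\rho_c$. There exist $C$ and $\ell_0$ such that, for every $\ell\geq\ell_0$ and every sequence of type $(\phi,\rho)$ with $I\leq L/\ell$,
\begin{equation}
\liminf_{L\to\infty}\cJ\geq \Jseg(\rho)-C\,\ell^{-2/3}.
\end{equation}
Moreover, for any $\rho\in(0,1)$, every sequence of type $(\phi,\rho)$ with $I/L\to0$ satisfies $\liminf\cJ\geq\Jseg(\rho)$.
\end{thm}
Hence $\ell^{-2/3}$ is the exact order of the deficit for the arrangements of Theorem~\ref{ThmBlocks}. Both theorems are proven in Section~\ref{SectLow}.

\vspace{0.5em}
\noindent\emph{(3) Edge of the plateau.} At current $r/4$ a different construction is needed, in which long fast blocks are separated by much shorter slow ones. It is given in Section~\ref{SectPlateau}.

\begin{thm}\label{ThmPlateau}
There exist $\rho'\in(\rho_c,1/2)$ and a sequence of arrangements with $L\to\infty$ and $N_\sll/L\to\phi$ such that $\limsup\cJ<r/4$ whenever $N/L\to\rho\in[\rho_c,\rho']$.
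\end{thm}

The last statement of Theorem~\ref{ThmGeneral} applies to the fully segregated rings. Comparing it with Theorems~\ref{ThmBlocks} and~\ref{ThmPlateau}, and using the particle-hole symmetry, we obtain the following.

\begin{cor}\label{CorMain}
The segregation conjecture is false for all $r,\phi\in(0,1)$. For each $\rho\in(0,\rho']\cup[1-\rho',1)$ there are $\e>0$ and a sequence of rings of type $(\phi,\rho)$, each of which has a current at least $\e$ below that of the fully segregated ring with the same $L$, $N$ and $N_\sll$.
\end{cor}

\begin{remark}
No deficit with respect to $\Jseg$ is possible at $\rho=1/2$, where comparison with the ring of constant rate $r$ gives $\liminf\cJ\geq r/4$. Also, our counterexamples use long blocks. We do not decide whether $\Jseg$ is a lower bound for typical arrangements when the rates of \emph{single} bonds are independent.
\end{remark}

\section{Last passage structure and strip estimates}\label{SectLPP}
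Extend the arrangement periodically to $\Z$. For $u=(i,j)\in\Z^2$ we call $X(u)=i-j$ the \emph{line} and $j$ the \emph{level} of $u$. Set $e_1=(1,0)$, $e_2=(0,1)$ and $\one=(1,1)$. Let $\omega_u$ be independent exponential weights with rates $r_{X(u)}$. For $u\leq v$ (coordinatewise), $G(u,v)$ is the maximal weight of an up-right path from $u$ to $v$, where the weight of $u$ is not counted. If $X(u)<X(v)$, then $G^\circ(u,v)$ is the same maximum over the paths which after $u$ stay in the strip $X(u)<X\leq X(v)$. A maximum over the empty set is $-\infty$.

Fix $J\in(0,r/4]$. Let $\varrho_X$ be $\varrho_\sll(J)$ or $\varrho_\fa(J)$ according to the rate of the bond $X$, and set $N_J=\sum_{X=1}^L\varrho_X$. Define $\Phi$ on $\Z^2$ by
\begin{equation}
\Phi(0)=0,\qquad \Phi(u+\one)-\Phi(u)=1,\qquad \Phi(u)-\Phi(u-e_1)=\varrho_{X(u)}.
\end{equation}
The centered passage times are
\begin{equation}
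H(u,v)=J\,G(u,v)-\Phi(v)+\Phi(u),\qquad H^\circ(u,v)=J\,G^\circ(u,v)-\Phi(v)+\Phi(u).
\end{equation}
Both are superadditive, and their laws are invariant under translations by $\one$. Below, $C$ denotes constants which can change from line to line. They never depend on $\ell$, $L$ or the arrangement unless we say so.

\begin{prop}\label{PropCurrent}
(a) For every integer $Q\geq0$,
\begin{equation}\label{eqTurn}
\frac{J}{\cJ}\geq 1+\frac{N_J-N+\E H^\circ(0,(L+Q,Q))}{Q+N}.
\end{equation}
(b) Let $\lambda,\theta,K>0$. Assume that, for the arrangement and for its mirror image, $\E e^{\lambda H(u,v)}\leq Ke^{\theta|v-u|_1}$ whenever $u\leq v$ and $X(v)-X(u)\in\{0,L,2L,\ldots\}$. Then, with $N_*=\min\{N,L-N\}$,
\begin{equation}\label{eqUpper}
\frac{J}{\cJ}\leq 1+\frac{(N_J-N_*)_++2L\theta/\lambda}{N_*}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{PropCurrent}]
We use the usual representation of the ring by periodic last passage percolation, see e.g.~\cite{BL18}. Lift the system to $\Z$, with particle $j$ starting at $-j$ for $0\leq j<N$, and particle $j+N$ always $L$ sites behind particle $j$. Let $T(i,j)$ be the time at which particle $j$ crosses the bond $i-j$, and let $p=(N-L,N)$. The jumps which take place are those with $u\geq np$ for some $n\in\Z$. Setting $T=0$ elsewhere, they satisfy
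\begin{equation}
T(u)=\max\{T(u-e_1),T(u-e_2)\}+\widetilde\omega_u .
\end{equation}
Here $\widetilde\omega_u$ has the law of $\omega_u$, and these weights are independent except that $\widetilde\omega_{u+p}=\widetilde\omega_u$. We mark the corresponding passage times with a tilde. The function $T$ is $p$-periodic, and $T(k\one)/k\to1/\cJ$ almost surely by the ergodic theorem. Since the coordinates of $p$ have opposite signs, two distinct comparable sites never differ by a multiple of $p$.

(a) Let $z=(L+Q,Q)$. The variables $\widetilde G^\circ(kz,(k+1)z)$, $k\geq0$, are independent by the last observation. Each has the law of $G^\circ(0,z)$, because the weights in a strip of width $L$ are independent. Since $z+p=(Q+N)\one$, we have $T(n(Q+N)\one)=T(nz)\geq\sum_{k<n}\widetilde G^\circ(kz,(k+1)z)$. The law of large numbers gives $(Q+N)/\cJ\geq\E G^\circ(0,z)$. This is (\ref{eqTurn}), as $\Phi(z)=Q+N_J$.

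(b) First, $\widetilde G(u,v)$ is stochastically dominated by $G(u,v)$. To see it, make the weights independent in one class $w+\Z p$ at a time. A path meets the class at most once. So, given the other weights, we replace $\max\{c_0,\max_k(c_k+\omega)\}$ by $\max\{c_0,\max_k(c_k+\omega_k)\}$, where the $c_k$ are constants and the $\omega_k$ are independent copies of $\omega$. The latter is stochastically larger.

Next, $T(k\one)=\widetilde\omega_0+\max_n\widetilde G(np,k\one)$, where $-k/(L-N)\leq n\leq k/N$. For these $n$ we have $|k\one-np|_1\leq2kL/N_*$. If $n\geq0$, then $JG(np,k\one)=H(np,k\one)+k+n(N_J-N)$, and therefore
\begin{equation}
\E\exp\Big(\lambda\big[J\widetilde G(np,k\one)-k-k(N_J-N_*)_+/N_*\big]\Big)\leq Ke^{2\theta kL/N_*}.
\end{equation}
The same holds for $n<0$, because exchanging the two coordinates reflects the arrangement and replaces $N$ by $L-N$. We sum over the at most $2k+1$ values of $n$ and apply Jensen's inequality. This bounds $\limsup_k J\,\E T(k\one)/k$ by the right side of (\ref{eqUpper}), and Fatou's lemma concludes the proof.
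\end{proof}

\subsection{Special case: constant rate}
In this subsection all weights have the same rate $\nu\in\{r,1\}$, and $J<\nu/4$. Let $\varrho<1/2$ be the corresponding density, and set
\begin{equation}\label{eqConstants}
q=\varrho(1-\varrho)=\frac J\nu,\qquad b=1-2\varrho,\qquad \beta=\frac{\varrho^2}{b},\qquad a=\sqrt{b/2},\qquad t=\frac{q^2}{b\,a^3}.
\end{equation}
The characteristic direction is $(1+\beta,\beta)$. When both rates are present, we add the index $\sll$ or $\fa$ to these constants. The fact behind Theorem~\ref{ThmBlocks} is that $a_\sll\neq a_\fa$.

\begin{lem}\label{LemMGF}
There exist $\e_0,C>0$ such that for $0<\lambda\leq\e_0$, $|\e|\leq\e_0$ and all integers $d,k\geq0$,
\begin{equation}\label{eqMGF}
\ln\E e^{\lambda H(0,(d+k,k))}\leq\lambda\big[-\e(k-\beta d)+C(\e^2+\lambda^2)(d+k)\big].
\end{equation}
In particular, there are $\lambda_0,\kappa>0$ such that
\begin{equation}\label{eqLoop}
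\E e^{\lambda_0(H(0,k\one)+3\kappa k)}\leq1\quad\textrm{for all }k\geq0.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemMGF}]
We use an identity of Rains, in the form given in~\cite{EJS20}. Let $0<z\leq w<1$. Let $G_{w,z}(m,n)$ be the passage time from the origin to $(m,n)$ when the rates are $w$ on the horizontal axis, $1-z$ on the vertical axis and $1$ elsewhere. By the Burke property~\cite{BCS06}, $G_{z,z}(m,n)-G_{z,z}(m,0)$ is a sum of $n$ independent exponentials of rate $1-z$. Changing the rate on the horizontal axis from $z$ to $w$ has density $(w/z)^me^{-(w-z)G_{z,z}(m,0)}$. Hence
\begin{equation}
\ln\E e^{(w-z)G_{w,z}(m,n)}=\int_z^w\Big(\frac ms+\frac n{1-s}\Big)ds .
\end{equation}
Our $JG(0,(m,n))$ is stochastically dominated by $qG_{w,z}(m,n)$. Take $(m,n)=(d+k,k)$, and let $[z,w]$ have length $\lambda q$ and midpoint $1-\sigma$, where $\sigma=\varrho+\e q/b$. Then
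\begin{equation}
\ln\E e^{\lambda JG(0,(m,n))}\leq\lambda q\Big(\frac m{1-\sigma}+\frac n\sigma\Big)+C\lambda^3(d+k).
\end{equation}
By Taylor expansion, $q\big(\frac m{1-\sigma}+\frac n\sigma\big)\leq k+\varrho d-\e(k-\beta d)+C\e^2(d+k)$. Since $\Phi(m,n)=k+\varrho d$, we get (\ref{eqMGF}). For (\ref{eqLoop}) take $d=0$ and $\e=\lambda=\lambda_0$ small.
\end{proof}

Now consider a block of length $\ell$. Put $k_\ell=\lfloor\beta\ell\rfloor$ and, for $x,y\in\R$,
\begin{equation}\label{eqEndpoints}
u_x=\lfloor x\ell^{2/3}\rfloor\one,\qquad v_y=(\ell+k_\ell,k_\ell)+\lfloor y\ell^{2/3}\rfloor\one .
\end{equation}
Let $\cL$ be the directed landscape. Dauvergne and Vir\'ag~\cite[Theorem~1.7]{DV21} proved that
\begin{equation}\label{eqDV}
\ell^{-1/3}H(u_x,v_y)\to a\,\cL(x,0;y,t)\quad\textrm{as }\ell\to\infty,
\end{equation}
in law with respect to uniform convergence on compact sets of $(x,y)$. Their theorem uses horizontal displacements of the endpoints, and is locally uniform also in the time variables. To pass to (\ref{eqDV}), write $\one=\varrho^{-2}((1-\varrho)^2,\varrho^2)-b\varrho^{-2}e_1$. The first vector is characteristic, so it only changes the rescaled times by $O(\ell^{-1/3})$. The constants are $2a^2=q^2\cdot b\varrho^{-2}\cdot(1-\varrho)^{-2}$, the local variance per level, and $a^3t=q^2/b$, the cube of the Tracy-Widom scale.

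By the tail bounds of Ledoux and Rider~\cite[Theorem~2]{LR10}, combined with the Laguerre representation of~\cite{Jo00}, the left side of (\ref{eqDV}) is uniformly integrable for large $\ell$ and bounded $x,y$. We need the same information for paths which do not leave the block.

\begin{lem}\label{LemStrip}
(a) For finite $F\subset\R$, the vector $(\ell^{-1/3}H^\circ(u_x,v_y))_{x,y\in F}$ is uniformly integrable for large $\ell$ and converges in law to $(a\cL(x,0;y,t))_{x,y\in F}$.\\
(b) For every $R$ there is $C_R$ such that $\E H^\circ(0,(\ell+k,k))\geq-C_R\ell^{1/3}$ for all large $\ell$ and $|k-\beta\ell|\leq R\ell^{2/3}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemStrip}]
Write $u=u_x$ and $v=v_y$. Since $H^\circ\leq H$, it is enough to show that $\E[H(u,v)-H^\circ(u,v)]=o(\ell^{1/3})$ uniformly for bounded $x,y$. Define
\begin{equation}
\begin{aligned}
Y&=\sup_{i\geq0}\big[H(u,u+i\one)+2\kappa i\big]+\sup_{j\geq0}\big[H(v-j\one,v)+2\kappa j\big],\\
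Z&=\max_{i,j\geq0}\big[H(u+i\one,v-j\one)-\kappa(i+j)\big],
\end{aligned}
\end{equation}
where in $Z$ we require $u+i\one\leq v-j\one$. By (\ref{eqLoop}), $\E Y\leq C$.

Take a maximizing path from $u$ to $v$. Let $u'=u+i\one$ be its last site on the line $0$, and $v'=v-j\one$ its first site on the line $\ell$ after $u'$. Between these sites the path stays in the strip, so
\begin{equation}
H(u,v)\leq Y-2\kappa(i+j)+H^\circ(u',v')\leq Y+Z-\kappa(i+j).
\end{equation}
We can join $u$ to $u'+e_1$, and $v'$ to $v$, by zigzag paths inside the strip. Thus $H^\circ(u,v)\geq H^\circ(u',v')-(i+j)$. Combining these inequalities gives
\begin{equation}
H(u,v)-H^\circ(u,v)\leq Y+i+j\leq Y+\kappa^{-1}\big(Y+Z-H(u,v)\big).
\end{equation}

It remains to show that the nonnegative variable $Z-H(u,v)$ has mean $o(\ell^{1/3})$. Let $\lambda=\ell^{-1/3}$ and $h=\lceil\ell^{1/3}\rceil$. If we round $i$ and $j$ down to multiples of $h$, the corresponding term of $Z$ decreases by at most $2h$, because $G$ can only increase. Hence (\ref{eqMGF}) with $\e=0$ yields
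\begin{equation}
\E e^{\lambda Z}\leq C\sum_{i,j\in\{0,h,2h,\ldots\}}e^{-\kappa\lambda(i+j)}\leq C.
\end{equation}
So $\lambda(Z-H(u,v))$ is uniformly integrable. The same sum shows that the maximum of the terms with $i+j>\ell^{1/2}$, multiplied by $\lambda$, tends to $-\infty$ in probability. The other terms exceed $H(u,v)$ by at most $o(\ell^{1/3})$ in probability, by (\ref{eqDV}) and the continuity of $\cL$. Therefore $\lambda(Z-H(u,v))\to0$ in probability, and then in mean.
\end{proof}

\section{Landscapes with two amplitudes}\label{SectLandscape}
Fix positive numbers $t_\sll,t_\fa$ and $a_\sll\neq a_\fa$. For a word $w\in\{\sll,\fa\}^m$, let $I(w)$ be the number of $i<m$ with $w_i\neq w_{i+1}$. Set $s_i=t_{w_1}+\cdots+t_{w_i}$ and $\cL_i(x,y)=\cL(x,s_{i-1};y,s_i)$. The limit of a passage through $m$ blocks is described by
\begin{equation}\label{eqV}
V(w)=\sup\Big\{\sum_{i=1}^ma_{w_i}\cL_i(x_{i-1},x_i)\ :\ x_1,\ldots,x_{m-1}\in\R,\ x_0=x_m=0\Big\}.
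\end{equation}
With equal amplitudes, $V(w)$ would be of order $m^{1/3}$. With different amplitudes it grows linearly.

\begin{prop}\label{PropGain}
For every $\delta>0$ there exist $c,C>0$ such that, for all $m\geq1$ and $w\in\{\sll,\fa\}^m$,
\begin{equation}
\E V(w)\geq c\,\big(I(w)-\delta m\big)-Cm^{2/3}.
\end{equation}
\end{prop}

We use the following known properties of $\cL$. All Brownian motions have variance $2$ per unit length.
\begin{enumerate}
\item[(L1)] \cite[Sections~9 and~10]{DOV22} The field $\cL$ is continuous, is independent over disjoint time intervals, and satisfies $\cL(x,s;y,s'')=\max_z[\cL(x,s;z,s')+\cL(z,s';y,s'')]$ for $s<s'<s''$. Its law is invariant under translations, space reflection, time reversal and the $1:2:3$ scaling. The law of $\cL(x,0;y,t)+(x-y)^2/t$ does not depend on $x,y$. For $x'\leq x$, the function $z\mapsto\cL(x,0;z,t)-\cL(x',0;z,t)$ is nondecreasing. For fixed $t$ there is a random $K$, with $\Pb(K>k)\leq Ce^{-k^{3/2}/C}$, such that
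\begin{equation}\label{eqGrowth}
\big|\cL(x,0;y,t)+(x-y)^2/t\big|\leq K\ln^2(2+|x|+|y|)\quad\textrm{for all }x,y.
\end{equation}
\item[(L2)] \cite{CH14} For fixed $x$, the law of the increments of $z\mapsto\cL(x,0;z,t)$ on a compact interval is absolutely continuous with respect to that of Brownian motion.
\item[(L3)] \cite{MQR21,NQR20} If $B$ is a two-sided Brownian motion independent of $\cL$, then $x\mapsto\sup_y[\cL(x,0;y,t)+B(y)]$, minus its value at $0$, is a two-sided Brownian motion.
\item[(L4)] \cite[Theorem~1.18]{BGH22}, \cite[Lemmas~3.1 and~3.3]{DSV22} Almost surely, geodesics exist between all pairs of points and the following holds. Let $(x_n,z_n)\to(x,z)$, and let $\pi_n$ be geodesics from $(x_n,0)$ to $(z_n,t)$. Then, along a subsequence, $\pi_n$ converges uniformly to a geodesic $\pi$ from $(x,0)$ to $(z,t)$ and eventually meets $\pi$.
\end{enumerate}

Consider first a single interface. Given $t,t'>0$ and positive $a\neq a'$, put $f_x(z)=\cL(x,0;z,t)$ and $g_y(z)=\cL(z,t;y,t+t')$. Define
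\begin{equation}\label{eqXi}
\Xi(x,y)=\max\,(af_x+a'g_y)+\max\,(f_x+g_y)-\max\big((a+1)f_x+(a'+1)g_y\big).
\end{equation}
By (\ref{eqGrowth}) the maxima are attained and $\Xi$ is continuous. If $z$ maximizes $f_x+g_y$, then evaluating the last function in (\ref{eqXi}) at $z$ gives
\begin{equation}\label{eqImprove}
\max\,(af_x+a'g_y)\geq af_x(z)+a'g_y(z)+\Xi(x,y).
\end{equation}

\begin{lem}\label{LemPositive}
Almost surely, $\Xi(x,y)>0$ for all $x,y\in\R$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemPositive}]
We claim that almost surely, for all $x$ and $z$, there is a rational $x'$ such that $f_x-f_{x'}$ has a local minimum at $z$. Apply (L4) to rationals $x_n<x$ and points $z_n<z$ converging to $x$ and $z$. For some $n$, a geodesic from $x'=x_n$ to $z_n$ meets a geodesic from $x$ to $z$. Exchanging their final parts gives $f_x(z_n)+f_{x'}(z)\geq f_x(z)+f_{x'}(z_n)$. The nondecreasing function $f_x-f_{x'}$ is therefore constant on $[z_n,z]$, which proves the claim. By time reversal the same holds for $g$.

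Clearly $\Xi\geq0$, and $\Xi(x,y)=0$ only if $f_x+g_y$ and $af_x+a'g_y$ have a common maximizer $z$. In that case the claim provides rationals $x',y'$ such that both $f_{x'}+g_{y'}$ and $af_{x'}+a'g_{y'}$ have a local maximum at $z$. The vectors $(1,1)$ and $(a,a')$ are not parallel. So, on an interval around $z$ with rational endpoints, the planar curve $(f_{x'},g_{y'})$ stays in a wedge of opening less than $\pi$ whose tip it visits at $z$. Planar Brownian motion almost surely has no such two-sided cone point, see~\cite{Ev85} or~\cite[Section~10.4]{MP10}. The processes $f_{x'}$ and $g_{y'}$ are independent and satisfy (L2). Hence the event has probability zero for each of the countably many choices of $x'$, $y'$ and the interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropGain}]
For bounded $m$ it suffices to take all $x_i=0$ and enlarge $C$. So assume that $n=m-\lceil m^{2/3}\rceil\geq1$. Let $B$ be a two-sided Brownian motion independent of $\cL$. Let $\gamma_0=0$, and let $\gamma_1,\ldots,\gamma_n$ maximize $\sum_{i\leq n}\cL_i(\gamma_{i-1},\gamma_i)+B(\gamma_n)$. We build a competitor for (\ref{eqV}) from $\gamma$.

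\vspace{0.5em}
\noindent\emph{(1) Contribution of $\gamma$.} Let $W_i=\sum_{k\leq i}\cL_k(\gamma_{k-1},\gamma_k)$, which equals $\cL(0,0;\gamma_i,s_i)$. The point $\gamma_i$ maximizes $\cL(0,0;x,s_i)+B_i(x)$, where $B_i(x)=\sup_y[\cL(x,s_i;y,s_n)+B(y)]$ and $B_n=B$. By (L3), $B_i-B_i(0)$ is a Brownian motion, and it is independent of $\cL(0,0;\cdot,s_i)$. Thus the maximizer is almost surely unique, and by scaling
\begin{equation}\label{eqScaling}
(\gamma_i,W_i)\stackrel{d}{=}(s_i^{2/3}\bar\gamma,\ s_i^{1/3}\bar W),
\end{equation}
where $\bar\gamma$ maximizes $\cL(0,0;x,1)+B(x)$ and $\bar W=\cL(0,0;\bar\gamma,1)$. Comparing with $x=0$ in (\ref{eqGrowth}) gives $\bar\gamma^2\leq2K\ln^2(2+|\bar\gamma|)+|B(\bar\gamma)|$. It follows that $\bar\gamma$ and $\bar W$ have all moments. Consequently
\begin{equation}\label{eqBase}
\E\sum_{i\leq n}a_{w_i}\cL_i(\gamma_{i-1},\gamma_i)=\E\bar W\sum_{i\leq n}a_{w_i}\big(s_i^{1/3}-s_{i-1}^{1/3}\big)\geq-Cm^{1/3}.
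\end{equation}

\vspace{0.5em}
\noindent\emph{(2) Contribution of the interfaces.} Among the $i<n$ with $w_i\neq w_{i+1}$, let $S$ be the set of those having the more frequent parity. Then $|S|\geq\frac12(I(w)-\lceil m^{2/3}\rceil)$, and the pairs $\{i,i+1\}$, $i\in S$, are disjoint. For $i\in S$, let $\Xi_i$ be the function (\ref{eqXi}) built from $\cL_i,\cL_{i+1}$ and $a_{w_i},a_{w_{i+1}}$. By (\ref{eqImprove}), moving the points $\gamma_i$, $i\in S$, increases the sum in (\ref{eqBase}) by at least
\begin{equation}
\Sigma=\sum_{i\in S}\Xi_i(\gamma_{i-1},\gamma_{i+1}).
\end{equation}

To bound $\E\Sigma$, partition $\{1,\ldots,n\}$ into the above pairs and singletons, and let $\theta>0$. To a part covering the time interval $[s,s']$ we attach the function $\Psi(x,y)=\cL(x,s;y,s')$ if it is a singleton, and $\Psi(x,y)=\cL(x,s;y,s')-\theta\,\Xi_i(x,y)$ if it is the pair $\{i,i+1\}$. Consider
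\begin{equation}\label{eqCells}
\sum_{k\in\Z}\E\exp\Big(\max_{[0,1]\times[k,k+1]}\Psi\Big).
\end{equation}
There are only four kinds of parts. By (\ref{eqGrowth}), and since $\E e^{hK}\leq Ce^{Ch^3}$ for $h\geq0$, the sum (\ref{eqCells}) is bounded by a constant $A\geq2$ independent of $\theta$. By Lemma~\ref{LemPositive}, the minimum of $\Xi_i$ on each unit square is almost surely positive. So for a pair (\ref{eqCells}) tends to $0$ as $\theta\to\infty$, by dominated convergence. Fix $\theta$ such that it is at most $A^{-2/\delta}$.

The functions $\Psi$ of different parts are independent, and their laws are invariant under space translations. Summing over the unit intervals visited by $\gamma$ at the ends of the parts, we obtain $\E e^{W_n-\theta\Sigma}\leq A^{m-2|S|/\delta}$. Jensen's inequality and (\ref{eqScaling}) then give
\begin{equation}\label{eqSigma}
\theta\,\E\Sigma\geq\Big(\frac{2|S|}\delta-m\Big)\ln A+\E W_n\geq\frac{\ln A}\delta\big(I(w)-\delta m\big)-Cm^{2/3}.
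\end{equation}

\vspace{0.5em}
\noindent\emph{(3) Return to the origin.} For $n\leq i\leq m$ take $x_i=\gamma_n(m-i)/(m-n)$. The fields $\cL_i$ with $i>n$ are independent of $\gamma_n$. By (L1) and (\ref{eqScaling}), the last $m-n$ terms of (\ref{eqV}) have total mean at least
\begin{equation}
-C(m-n)-C\,\E\gamma_n^2/(m-n)\geq-Cm^{2/3}.
\end{equation}
Adding the three contributions proves the proposition with $c=\ln A/(\delta\theta)$.
\end{proof}

We record a consequence for Section~\ref{SectPlateau}. A long alternating word has $\E V(w)>0$, while $V(w)\leq\sum_ia_{w_i}\sup\cL_i$. By scaling, it follows that
\begin{equation}\label{eqSupPositive}
\E\sup_{x,y}\cL(x,0;y,t)\in(0,\infty]\quad\textrm{for every }t>0.
\end{equation}

\section{Low density regime}\label{SectLow}
In this section $J<r/4$, so that Lemmas~\ref{LemMGF} and~\ref{LemStrip} apply to both rates.

\subsection{Interleaved blocks}
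\begin{proof}[Proof of Theorem~\ref{ThmBlocks}]
Let $J=\Jseg(\rho)$. Then $N_J-N=o(L)$. Let $c_1,C_1$ be the constants of Proposition~\ref{PropGain} for the parameters (\ref{eqConstants}), with $\delta/4$ in place of $\delta$. Fix $m_0$ such that
\begin{equation}\label{eqm0}
c_1+C_1m_0^{2/3}+2\leq c_1\delta m_0/4 .
\end{equation}

Consider $m_0$ consecutive blocks, whose rates form a word $w$. Starting from a site $z_0$ on the line preceding the first block, let $z_i=z_{i-1}+(\ell,0)+\lfloor\beta_{w_i}\ell\rfloor\one$. For a finite set $F\subset\R$ containing $0$, superadditivity gives
\begin{equation}\label{eqChain}
H^\circ(z_0,z_{m_0})\geq\max_{x_1,\ldots,x_{m_0-1}\in F}\ \sum_{i=1}^{m_0}H^\circ\big(z_{i-1}+\lfloor x_{i-1}\ell^{2/3}\rfloor\one,\ z_i+\lfloor x_i\ell^{2/3}\rfloor\one\big),
\end{equation}
where $x_0=x_{m_0}=0$. Terms with different $i$ use disjoint strips and are independent. By Lemma~\ref{LemStrip}(a), the mean of the right side, divided by $\ell^{1/3}$, converges to the mean of the supremum (\ref{eqV}) restricted to $x_i\in F$. By continuity and monotone convergence, this tends to $\E V(w)$ as $F$ increases to the rationals. There are finitely many words of length $m_0$. So there is $\ell_0$ such that, for all $\ell\geq\ell_0$ and all $w$,
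\begin{equation}\label{eqGroup}
\E H^\circ(z_0,z_{m_0})\geq\ell^{1/3}\big[c_1(I(w)-\delta m_0/4)-C_1m_0^{2/3}-2\big].
\end{equation}

Now divide the $m=L/\ell$ blocks of the ring into groups of $m_0$. Fewer than $m_0$ blocks are left over, and we cross those using Lemma~\ref{LemStrip}(b). At least $\delta m-m/m_0-m_0$ interfaces lie inside the groups. Summing (\ref{eqGroup}) and using (\ref{eqm0}), we find $Q\leq\max\{\beta_\sll,\beta_\fa\}L$ such that
\begin{equation}
\E H^\circ(0,(L+Q,Q))\geq\ell^{1/3}\big(\tfrac12c_1\delta m-C\big)=\tfrac12c_1\delta\ell^{-2/3}L-C\ell^{1/3}.
\end{equation}
By Proposition~\ref{PropCurrent}(a), $\liminf J/\cJ\geq1+c_2\ell^{-2/3}$ with $c_2>0$ independent of $\ell$. This implies the theorem.
\end{proof}

\subsection{General arrangements}
Theorem~\ref{ThmGeneral} follows from an exponential moment bound. In this subsection $\ell$ is a large integer, $\lambda=\ell^{-1/3}$ and $M=\lceil\ell^{2/3}\rceil$.

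\begin{prop}\label{PropMoment}
Fix $J<r/4$. There exist $C$ and $\ell_0$ such that, if $\ell\geq\ell_0$ and $I\leq L/\ell$, then
\begin{equation}
\ln\E e^{\lambda H(u,v)/2}\leq C\big(1+|v-u|_1/\ell\big)
\end{equation}
for all $u\leq v$ with $X(v)-X(u)\in\{0,L,2L,\ldots\}$.
\end{prop}

A union bound over all the points where a path can cross the interfaces would cost a factor $\ln\ell$. To avoid it, we group the sites of each line into boxes, the box number $n$ consisting of the levels in $[nM,(n+1)M)$. Passage times between boxes are controlled by stepping back from the boxes, as in~\cite{BSS14}.

\begin{lem}\label{LemBoxes}
Consider a strip $0<X\leq d$ of constant rate, with $1\leq d\leq\ell$. Let $S_n$ be the maximum of $H^\circ(u,v)$ over $u$ in box $0$ of the line $0$ and $v$ in box $n$ of the line $d$. Then $\sum_{n\geq0}\E e^{\lambda S_n}\leq C$ for all large $\ell$, uniformly in $d$.
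\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemBoxes}]
Extend the constant rate to the whole plane. Let $u^-=-(\ell+k_\ell,k_\ell)$ and $v^+=(d+nM,nM)+(\ell+k_\ell,k_\ell)$. We can assume that some path contributes to $S_n$. If $u^*,v^*$ attain the maximum, then
\begin{equation}
H(u^-,v^+)\geq H^\circ(u^-,u^*)+S_n+H^\circ(v^*,v^+).
\end{equation}
The three terms use disjoint strips. Given the weights in the middle one, the first and last terms have means at least $-C\ell^{1/3}$, by Lemma~\ref{LemStrip}(b). The conditional Jensen inequality yields $\E e^{\lambda S_n}\leq C\,\E e^{\lambda H(u^-,v^+)}$.

Write $v^+-u^-=(d'+k',k')$. Then $d'\leq3\ell$ and $\Delta_n:=k'-\beta d'=nM-\beta d+O(1)$. Apply (\ref{eqMGF}) with $\e=\pm\lambda$, of the same sign as $\Delta_n$. For large $\ell$ we get
\begin{equation}
\ln\E e^{\lambda H(u^-,v^+)}\leq-\lambda^2|\Delta_n|+C\lambda^3(\ell+|\Delta_n|)\leq C-\tfrac12\lambda^2|\Delta_n| .
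\end{equation}
Since $\lambda^2M\geq1$, the sum over $n$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropMoment}]
Let $s=|v-u|_1$. Choose lines $X(u)=X_0<\cdots<X_P=X(v)$ such that each strip $X_{i-1}<X\leq X_i$ has constant rate and width at most $\ell$. Since $I\leq L/\ell$, this is possible with $P\leq2s/\ell+1$.

Given a path from $u$ to $v$, let $u_i$ be its last site on the line $X_{i-1}$, and $v_i$ its first site on the line $X_i$ after $u_i$. Set $v_0=u$ and $u_{P+1}=v$. Then $u_{i+1}=v_i+h_i\one$ with $h_i\geq0$, and between $u_i$ and $v_i$ the path stays in the $i$th strip. Let $\lambda_0,\kappa$ be the constants in (\ref{eqLoop}) for the rate $r$. We obtain $H(u,v)\leq H_1+H_2$, where
\begin{equation}
H_1=\max\sum_{i=0}^P\big[H(v_i,u_{i+1})+\kappa h_i\big],\qquad
H_2=\max\sum_{i=1}^P\big[H^\circ(u_i,v_i)-\kappa h_{i-1}\big],
\end{equation}
and both maxima run over the sequences $(u_i,v_i)$ which arise from some path.

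\vspace{0.5em}
\noindent\emph{(1) The term $H_1$.} Fix the sequence. The summands use disjoint sets of weights, and they increase stochastically if all rates are replaced by $r$. By (\ref{eqLoop}), their sum has exponential moment at most $1$ at $\lambda_0$. The sequence is determined by $2P$ nondecreasing levels, so the number of sequences is at most $\binom{s+2P}{2P}\leq(1+1/\ell)^{s+2P}\ell^{2P}$. For $\lambda\leq\lambda_0$, Jensen's inequality gives
\begin{equation}
\ln\E e^{\lambda H_1}\leq\frac\lambda{\lambda_0}\Big(\frac{s+2P}\ell+2P\ln\ell\Big)\leq C(1+s/\ell).
\end{equation}

\vspace{0.5em}
\noindent\emph{(2) The term $H_2$.} Let $n_i$ and $n_i'$ be the numbers of the boxes containing $u_i$ and $v_i$. Then $n_{i-1}'\leq n_i\leq n_i'$ and $h_{i-1}\geq M(n_i-n_{i-1}'-1)_+$. Bound each $H^\circ(u_i,v_i)$ by its maximum over the two boxes, and sum over the box numbers. The strips are independent, so Lemma~\ref{LemBoxes} gives
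\begin{equation}
\E e^{\lambda H_2}\leq\Big(C\sum_{g\geq0}e^{-\kappa\lambda M(g-1)_+}\Big)^P\leq e^{CP}.
\end{equation}
The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmGeneral}]
The mirror image of an arrangement has the same number of interfaces. So Propositions~\ref{PropMoment} and~\ref{PropCurrent}(b) give, for each $J<r/4$, $\ell\geq\ell_0(J)$ and $I\leq L/\ell$,
\begin{equation}\label{eqFinite}
\frac J\cJ\leq1+\frac{(N_J-N_*)_++C\ell^{-2/3}L}{N_*}.
\end{equation}
For the first statement take $J=\Jseg(\rho)$, so that $N_J-N_*=o(L)$. For the second take any $J<\Jseg(\rho)$. Then $N_J\leq N_*$ for large $L$, and $\ell$ can be chosen arbitrarily large. Hence $\liminf\cJ\geq J$.
\end{proof}

\section{Plateau regime}\label{SectPlateau}
In this section $J=r/4$. Then $\varrho_\sll=1/2$, while Lemma~\ref{LemStrip} still applies to the fast blocks. In a slow stretch the characteristic is now parallel to the interfaces, and a path can change its level at almost no cost. It can therefore choose its entrance and exit points in each fast block separately.

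\begin{lem}\label{LemCritical}
There is a constant $C_0>0$ with the following property. For every $\eta>0$ there exist $A,d_0$ such that, in a slow strip of width $d\geq d_0$ and for all $k\geq Ad$,
\begin{equation}
\E H^\circ(0,(d+k,k))\geq-\eta d-C_0k/d .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemCritical}]
Assume $\eta<1$. Let $J'<J$ satisfy $\varrho_\sll(J')=(1-\eta)/2$, and let $A$ be the corresponding value of $\beta_\sll$. Across a slow strip of width $d'$, the variable $H^\circ$ is at least its analogue for $J'$ minus $\eta d'/2$. By Lemma~\ref{LemStrip}(b) applied at $J'$, crossing such a strip while rising by $\lfloor Ad'\rfloor$ levels contributes a mean of at least $-\eta d'/2-C_\eta(d')^{1/3}$. We do this for the two halves of our strip, of widths $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$.

Between these two crossings, we cover the remaining levels along the middle line. For weights of rate $1$, the best path from $0$ to $n\one$ within $|X|\leq n^{2/3}$ has mean weight at least $4n-Cn^{1/3}$, see~\cite[Theorem~4.2]{BGZ21}. Since $J/r=1/4$, such a piece contributes at least $-Cn^{1/3}$ to the mean of $H^\circ$. Pieces with $n\leq(d/4)^{3/2}$ stay inside the strip, and we need at most $1+Ck/d^{3/2}$ of them. Altogether,
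\begin{equation}
\E H^\circ(0,(d+k,k))\geq-\eta d/2-2C_\eta d^{1/3}-Cd^{1/2}-Ck/d,
\end{equation}
with $C$ independent of $\eta$. This proves the claim for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPlateau}]
By (\ref{eqSupPositive}) and monotone convergence, there are $R\geq1$ and a finite set $F\subset[-R,R]$ such that
\begin{equation}
4\mu:=\E\max_{x,y\in F}a_\fa\cL(x,0;y,t_\fa)>0 .
\end{equation}
Set $D=12C_0R/\mu$, $\eta=\mu/(2D)$ and $d=\lfloor D\ell^{1/3}\rfloor$, where $\ell$ is large and fixed. The arrangement begins with $m+1$ short slow stretches of length $d$, separated by $m$ fast blocks of length $\ell$. It ends with
\begin{equation}
d'=\lfloor m\ell\phi/(1-\phi)\rfloor-(m+1)d
\end{equation}
further slow bonds. For large $\ell$, the length $d'$ grows linearly in $m$. As $m\to\infty$ we have $N_\sll/L\to\phi$ and $N_J/L\to\rho_c$.

Choose reference sites on the boundaries of these pieces, starting from the origin. Their level increases by $\lfloor3R\ell^{2/3}\rfloor$ across a short slow stretch and by $\lfloor\beta_\fa\ell\rfloor$ across a fast block. In each fast block, displace the entrance and the exit from the reference sites as in (\ref{eqEndpoints}), choosing $x,y\in F$ so as to maximize $H^\circ$. By Lemma~\ref{LemStrip}(a), each block then contributes a mean of at least $3\mu\ell^{1/3}$, provided $\ell$ is large.

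These choices depend only on the weights in the fast blocks. Given them, each short slow stretch must be crossed while rising by some $k\in[R\ell^{2/3}-3,\,5R\ell^{2/3}+3]$ levels. For large $\ell$, Lemma~\ref{LemCritical} applies and shows that the mean loss is at most
\begin{equation}
(\eta D+6C_0R/D)\,\ell^{1/3}=\mu\ell^{1/3}.
\end{equation}

Now keep $\ell$ fixed and let $m\to\infty$. We cross the last $d'$ bonds using Lemma~\ref{LemCritical} with $k=\lceil Ad'\rceil$ and a smaller value of $\eta$, depending on $\ell$, for which the mean loss is at most $\frac12\mu m\ell^{1/3}$ for large $m$. By superadditivity, there are constants $c',C'>0$ independent of $m$, and $Q\leq C'L$, such that for large $m$
\begin{equation}
\E H^\circ(0,(L+Q,Q))\geq\big(3m-(m+1)-\tfrac12m\big)\mu\ell^{1/3}\geq c'L .
\end{equation}
Take $\rho'\in(\rho_c,1/2)$ with $\rho'\leq\rho_c+c'/2$. If $N/L\to\rho\in[\rho_c,\rho']$, then Proposition~\ref{PropCurrent}(a) gives
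\begin{equation}
\liminf_{m\to\infty}\frac{r/4}{\cJ}\geq1+\frac{c'}{2(C'+1)}>1,
\end{equation}
which is the assertion.
\end{proof}

\end{document}
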